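# Adaptive covariance matrix estimation without decay of correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estimators of a large covariance matrix usually rely on decay of the correlations, a small effective rank or a bounded condition number. We show that none of these is needed for Gaussian graphical models whose nonzero partial correlations are positive and bounded away from zero. One data-driven, polynomial-time estimator recovers the covariance matrix with relative spectral norm error $O(\log p/\sqrt n)$, for every graph and every condition number, once $n$ exceeds a fixed power of $\log p$. It also estimates individual covariances to *relative* accuracy, including polynomially small ones far below the noise level of the sample covariance. At correlation level $\rho$, the minimax relative error is of order $\sqrt{\log(1/\rho)\log p/n}$. Under the matrix $\ell_1$ norm it is of order $\log p/\sqrt n$. All $p$ eigenvalues are recovered to relative accuracy as well. If either assumption on the partial correlations is dropped, order $p$ observations are necessary.

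*Key words:* adaptive estimation, covariance matrix, Gaussian free field, hypercontractivity, long-range dependence, minimax rate, spectral norm, total positivity.

## 1. Introduction

Suppose that $X^{(1)},\dots,X^{(n)}$ are independent $N(\mu,\Sigma)$ vectors in $\mathbb R^p$, with $p$ much larger than $n$. We wish to estimate $\Sigma=(\sigma_{ij})$ and $\Omega=\Sigma^{-1}=(\omega_{ij})$. Write $\rho_{ij}$ for the correlations, $\|\cdot\|_q$ for the $\ell_q$ operator norm, and $\|\cdot\|$ for the spectral norm.

The sample covariance matrix has small relative spectral error only when $n$ exceeds the effective rank $\operatorname{tr}\Sigma/\|\Sigma\|$ (Koltchinskii and Lounici, 2017). One can do much better when the small entries of $\Sigma$ may be discarded. For bandable matrices, Bickel and Levina (2008a) studied banding, Cai, Zhang and Zhou (2010) found the minimax rate, and Cai and Yuan (2012) attained it adaptively by block thresholding. For sparse matrices and covariance operators, see Bickel and Levina (2008b), Cai and Zhou (2012) and Al-Ghattas et al. (2024). Another route is to estimate a sparse $\Omega$ and invert it, but the error bound is then multiplied by the condition number.

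Basic spatial models escape all three approaches. Take the Gaussian free field on a cube of $p$ sites in $\mathbb Z^3$, for which $\Omega$ is the discrete Dirichlet Laplacian. Its effective rank is of order $p^{1/3}$ and its condition number is of order $p^{2/3}$. Its spectral norm is carried by entries of order $p^{-1/3}$. These cannot be discarded, and for $n\ll p^{2/3}$ they are smaller than the noise in the sample covariance.

We consider the class
$$
\mathcal A_\kappa=\Big\{\Sigma\succ0:\ \text{for all } i\ne j,\ \text{ either }\omega_{ij}=0\ \text{ or }\ -\omega_{ij}\ge\kappa\sqrt{\omega_{ii}\omega_{jj}}\Big\}
$$
of *attractive, $\kappa$-nondegenerate* models. It contains this example, its versions with rough coefficients on arbitrary bounded-degree graphs, and conditional autoregressions with positive weights arbitrarily close to criticality. The graph is unknown, and no ordering, stationarity or eigenvalue bound is assumed.

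The closest earlier work is that of Kelner, Koehler, Meka and Moitra (2020). They recover the graph of any model in $\mathcal A_\kappa$ from $O(\log p)$ observations, after which the entries of $\Omega$ follow by least squares. For ill-conditioned elliptic Gaussian processes, Chen and Sanz-Alonso (2024) estimate $\Omega$ from polylogarithmically many observations, with error small relative to $\|\Omega\|$. Such results do not control the small eigenvalues of $\Omega$, which dominate $\Sigma$. Soloff, Guntuboyina and Jordan (2020) prove that the sign-constrained maximum likelihood estimator is consistent under a Stein loss averaged over directions, and that it is inadequate for the extreme eigenvalues.

Can $\Sigma$ itself be estimated over $\mathcal A_\kappa$ from polylogarithmically many observations? We prove that it can. For $C\log^8p\le n\le p$, our estimator satisfies, with high probability,
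$$
\frac{\|\hat\Sigma-\Sigma\|_q}{\|\Sigma\|_q}\lesssim\frac{\log p}{\sqrt n}\quad(1\le q\le\infty),
\qquad
\Big|\frac{\hat\sigma_{ij}}{\sigma_{ij}}-1\Big|\lesssim\sqrt{\frac{\{1+\log(1/\rho_{ij})\}\log p}{n}} .
$$
The second bound holds for all correlations above any prescribed power of $1/p$. The sample covariance has relative error of order $1/(\rho_{ij}\sqrt n)$, so the number of observations needed to resolve a correlation depends logarithmically on $1/\rho_{ij}$ instead of quadratically. The entrywise rate and the rate for $q=1$ are minimax optimal. The spectral rate is within a factor $\sqrt{\log p}$ of the minimax rate for diagonal matrices.

The method uses random blocks chosen by the data. Lupu (2016) showed that $(2/\pi)\arcsin\rho_{ij}$ is the probability that $i$ and $j$ lie in the same block of a random partition built from the signs of one observation. A small correlation is thus the probability of a rare event, which typically occurs in none of the $n$ observations. However, every unit-norm linear combination of centered Gaussian observations is again an exact observation. We show that averaging over such combinations estimates rare probabilities to relative accuracy, in any dimension. A one-step correction then gives the sharp rate.

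Section 2 constructs the estimator. Section 3 states its properties, the lower bounds and the two main tools. Section 4 discusses limitations, and Section 5 contains the proofs.

## 2. The estimator

Let $G$ be the graph of $\Omega$ and $d$ its maximum degree. For an edge $e=\{a,b\}$ put $w_e=-\omega_{ab}$. We use throughout the standard fact that a positive definite matrix with nonpositive off-diagonal entries has an entrywise nonnegative inverse.

Fix $r\ge1$, which sets the confidence level and the smallest correlation to be resolved. Put
$$L=\log(np),\qquad \tau=(np)^{-r-2}.$$
Orthogonal contrasts turn the data into $n-1$ independent $N(0,\Sigma)$ vectors. Form three subsamples, each of size $m=\lfloor(n-1)/3\rfloor$. Divide every coordinate by its sample standard deviation in the first subsample; this scaling is undone at the end. If any step below is undefined, return the identity matrix.

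### 2.1. The graph and its weights

For $k=0,1,\dots$, let $G_k$ join $a$ and $b$ when, in the first subsample, their sample partial correlation given $X_S$ exceeds $(L/m)^{1/4}$ for every set $S$ of at most $k$ other vertices. Select the first $G_k$ whose maximum degree is at most $k$. Searches of this kind are standard; compare Wang, Roy and Uhler (2020). The selected graph equals $G$ with high probability, and we use the same notation for both.

Call the smaller endpoint $a$ of an edge $e=\{a,b\}$ its *head*. Color the edges so that edges with equal or adjacent heads get different colors. A greedy coloring needs at most $d(d+1)$ colors.

Given any data matrix with $N$ rows, let $Y$ and $Z$ be columns $a$ and $b$ after projecting out the columns of the other neighbors of $a$. Put
$$
T=Y^{\mathsf T}Z,\qquad R=|Y|^2|Z|^2,\qquad k=N-\deg(a)+1. \tag{2.1}
$$
We estimate $w_e$ by $(k-1)T/(R-T^2)$. Denote this estimate by $\tilde w_e$ for the first subsample and by $\hat w_e$ for the third.

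### 2.2. Construction of blocks

Let $N=\lceil n^{1/8}\rceil$ and $N_*=1+d(d+1)N$. From a data matrix with $N_*$ rows we construct a random partition of $\{1,\dots,p\}$.

Call the first row $x$, and assign $N$ of the other rows to each color. For each edge $e=\{a,b\}$, compute (2.1) from the rows of its color and set
$$
\phi_e(t)=\mathbb I(T\ge0)\left(\frac{\{R-(T+t)^2\}_+}{R-T^2}\right)^{(k-3)/2}\in[0,1],\qquad t\ge0 .
$$
Delete $e$ if $x_ax_b\le0$. Otherwise delete it with probability $\phi_e(2x_ax_b)$, independently of the other edges. The *blocks* are the connected components of the remaining graph.

The statistic $\phi_e(t)$ estimates $e^{-w_et}$ with exponentially small bias. Using $e^{-w_et}$ itself would give the Edwards–Sokal (1988) clusters of the signs of $x$. Such clusters have long been used to reduce variance in simulations of known spin models (Sweeny, 1983).

### 2.3. Recombination

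Split the second subsample into $J=\lceil8(r+3)L\rceil$ groups of $m'=\lfloor m/J\rfloor$ rows. For a group with data matrix $\mathbf X$, draw a uniformly distributed $m'\times N_*$ matrix $U$ with orthonormal columns, and construct the blocks from $U^{\mathsf T}\mathbf X$. Repeat this $\lceil n/\tau^2\rceil$ times with the same $\mathbf X$, and record the fraction of repetitions in which $i$ and $j$ share a block.

Let $\tilde\theta_{ij}$ be the median of these fractions over the groups. The pilot estimator is
$$\tilde\Sigma=\big(\sin(\pi\tilde\theta_{ij}/2)\big)_{i,j}.$$

### 2.4. Correction

Fix a vector $\nu$ with positive entries. For positive edge weights $w$ and a positive vector $h$, let $M_\nu(w,h)$ be the symmetric matrix with entries $-w_e$ on the edges, zeros at other off-diagonal positions, and diagonal determined by $M_\nu(w,h)h=\nu$. In particular,
$$\Omega=M_\nu(w,\Sigma\nu).$$
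For $\nu=\mathbf 1$, the vector $\Sigma\nu$ is the landscape function of Filoche and Mayboroda (2012).

Products of vectors are taken entrywise. Expanding the quadratic form gives the classical ground state identity
$$
(h\varphi)^{\mathsf T}M_\nu(w,h)(h\varphi)=\sum_{e=\{a,b\}}w_eh_ah_b(\varphi_a-\varphi_b)^2+\sum_a\nu_ah_a\varphi_a^2 . \tag{2.2}
$$
Hence $M_\nu(w,h)\succ0$. Moreover, if all ratios $\tilde w_e/w_e$ and $\tilde h_a/h_a$ lie in $[e^{-\gamma},e^{\gamma}]$, then
$$
e^{-3\gamma}M_\nu(w,h)\preceq D\,M_\nu(\tilde w,\tilde h)\,D\preceq e^{3\gamma}M_\nu(w,h),\qquad D=\operatorname{diag}(\tilde h/h). \tag{2.3}
$$

To estimate $\sigma_{ij}$, take
$$\nu=\mathbf e_j+\tau\mathbf 1,\qquad \tilde h=\tilde\Sigma\nu,\qquad \Omega_0=M_\nu(\tilde w,\tilde h),\qquad \Gamma=\Omega_0^{-1}.$$
For $t>0$ let $f_t=\min(\Gamma\mathbf e_i,\,t\tilde h)$ entrywise, and let $g_t=\Omega_0f_t$. Define
$$
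A=\frac1{2\tilde h_i}\int_0^\infty g_tg_t^{\mathsf T}\frac{dt}{t^2},\qquad
v_e=\sqrt{\tilde w_e\tilde h_a\tilde h_b}\Big(\frac{\mathbf e_a}{\tilde h_a}-\frac{\mathbf e_b}{\tilde h_b}\Big),\qquad
\beta_e=v_e^{\mathsf T}\Gamma A\Gamma v_e . \tag{2.4}
$$
The integral is elementary, because $g_t$ is piecewise linear in $t$ with at most $p+1$ pieces. Let $\bar\Sigma$ be the second moment matrix of the third subsample, and set
$$
\hat\sigma_{ij}=\tilde h_i\exp\Big\{\operatorname{tr}\big(A(\bar\Sigma-\Gamma)\big)+\sum_e\beta_e\log\frac{\hat w_e}{\tilde w_e}\Big\}. \tag{2.5}
$$

Finally, average $\hat\sigma_{ij}$ and $\hat\sigma_{ji}$ to obtain $\hat\Sigma$, put $\hat\Omega=M_{\mathbf 1}(\hat w,\hat\Sigma\mathbf 1)$, and undo the scaling. The procedure does not use $\kappa$. For fixed $\kappa$ and $r$, its running time is polynomial in $n$ and $p$ with high probability.

## 3. Adaptivity

Put $K_{ij}=\min\{1+\log(1/\rho_{ij}),\,L\}$.

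**Theorem 3.1.** *For $\kappa\in(0,1)$ and $r\ge1$ there is a constant $C=C(\kappa,r)$ with the following property. If $n\ge CL^8$ and $\Sigma\in\mathcal A_\kappa$, then with probability at least $1-(np)^{-r}$,*
$$
|\hat\sigma_{ij}-\sigma_{ij}|\le C\sigma_{ij}\sqrt{\frac{K_{ij}L}{n}}+(np)^{-r}\sqrt{\sigma_{ii}\sigma_{jj}}\qquad\text{for all } i,j, \tag{3.1}
$$
*and*
$$
\|\hat\Sigma-\Sigma\|_q\le C\frac{L}{\sqrt n}\,\|\Sigma\|_q\qquad\text{for all }1\le q\le\infty. \tag{3.2}
$$

The matrix $\hat\Sigma$ need not be positive definite. The estimator $\hat\Omega$ is, and it is accurate across the whole spectrum.

**Theorem 3.2.** *Under the same conditions and with the same probability, $\hat\Omega$ has graph $G$, and there is a diagonal matrix $D$ with entries in $[e^{-\varepsilon},e^{\varepsilon}]$, where $\varepsilon=CL/\sqrt n$, such that*
$$e^{-\varepsilon}\Omega\preceq D\hat\Omega D\preceq e^{\varepsilon}\Omega .$$
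*Consequently $\|\hat\Omega-\Omega\|=O(\varepsilon)\|\Omega\|$ and $\|\hat\Omega^{-1}-\Sigma\|=O(\varepsilon)\|\Sigma\|$. Every ordered eigenvalue of $\hat\Omega^{-1}$, and every conditional variance $\operatorname{Var}(X_i\mid X_S)$ computed from it, is within a factor $e^{3\varepsilon}$ of its true value.*

### 3.1. Lower bounds

**Theorem 3.3.** *There are absolute constants $c,p_0>0$ such that the following holds for $\kappa\le1/4$, $p\ge p_0$ and $n\ge\log^2p$. For every estimator, each event below has probability at least $1/2$ under some $\Sigma\in\mathcal A_\kappa$.*

*(a) For a given integer $1\le k\le\log p$: some pair with $(3/4)^k\le\rho_{ij}\le(4/5)^k$ has $|\hat\sigma_{ij}/\sigma_{ij}-1|\ge c\sqrt{k\log p/n}$.*

*(b) $\|\hat\Sigma-\Sigma\|_1\ge c\,(\log p/\sqrt n)\,\|\Sigma\|_1$.*

*(c) $\|\hat\Sigma-\Sigma\|\ge c\sqrt{\log p/n}\,\|\Sigma\|$.*

Thus, for $C\log^8p\le n\le p$, the bound (3.1) is sharp at each of these correlation levels, and (3.2) is sharp for $q=1$ and $q=\infty$. The next result shows that both conditions defining $\mathcal A_\kappa$ are needed.

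**Theorem 3.4.** *Consider either of the following classes:*

*(a) attractive models on forests of maximum degree three, with no lower bound on the partial correlations;*

*(b) models of maximum degree four whose nonzero partial correlations have absolute value at least $1/4$ and arbitrary signs.*

*There is an absolute constant $c>0$ such that, if $n\le cp$, every estimator satisfies $\mathbb P(\|\hat\Sigma-\Sigma\|\ge c\|\Sigma\|)\ge1/2$ for some $\Sigma$ in the class. This holds even when the graph is known.*

### 3.2. Recombination inequality

The upper bounds rest on two tools. The first explains why the pilot has relative accuracy, and it assumes nothing about $\Sigma$ or $p$.

**Theorem 3.5.** *Let $\mathbf X$ have $m$ independent $N(0,\Sigma)$ rows, and let $U$ be an independent uniformly distributed $m\times N$ matrix with orthonormal columns. Let $F:\mathbb R^{N\times p}\to[0,1]$ be measurable and even, and put $\theta=\mathbb EF(U^{\mathsf T}\mathbf X)$. If $\ell\ge1$ and $m\ge80\ell^2(N+\ell)$, then*
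$$
\operatorname{Var}\big(\mathbb E[F(U^{\mathsf T}\mathbf X)\mid\mathbf X]\big)\le C\,\frac{\ell^2N}{m}\,(\theta+e^{-\ell})^2
$$
*for an absolute constant $C$.*

The proof uses hypercontractivity to bound the low-degree part of a function with small mean, an idea that goes back to Kahn, Kalai and Linial (1988). Klartag and Regev (2011) used it in a related way, to show that a random subspace samples a small subset of the sphere accurately.

### 3.3. Linearization

The second tool shows that the correction (2.5) has a quadratic remainder with no dependence on the condition number. The truncations $f_t$ come from capacitary arguments in potential theory (Maz'ya, 2011).

**Theorem 3.6.** *Let $\Sigma=M_\nu(w,h)^{-1}$ and $\Gamma=M_\nu(\tilde w,\tilde h)^{-1}$. Suppose that $y_e=\log(w_e/\tilde w_e)$ and $z_a=\log(h_a/\tilde h_a)$ are all at most $\gamma\le1/20$ in absolute value. Fix $i$, define $A$ and $\beta_e$ by (2.4), and put*
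$$K=1+\tfrac12\log\big(\Gamma_{ii}\,\nu^{\mathsf T}\tilde h/\tilde h_i^2\big).$$
*Then $K\ge1$ and, for an absolute constant $C$,*
$$
\Big|z_i-\operatorname{tr}\big(A(\Sigma-\Gamma)\big)-\sum_e\beta_ey_e\Big|\le C\gamma^2K, \tag{3.3}
$$
$$
0\le\beta_e\le2,\qquad\sum_e\beta_e\le K,\qquad\operatorname{tr}(A\Sigma)\le CK,\qquad\|\Sigma^{1/2}A\Sigma^{1/2}\|\le2+C\gamma K. \tag{3.4}
$$

## 4. Discussion

For bandable matrices, the minimax rate deteriorates as the correlations decay more slowly. Over $\mathcal A_\kappa$, long-range dependence costs at most a logarithmic factor. The reason is that a small correlation is the probability of a connection, and so it can be measured on a multiplicative scale.

Three limitations remain. First, the spectral norm bounds differ by a factor $\sqrt{\log p}$, and we do not know which is sharp. Second, recombination uses exact Gaussianity, so the proof does not extend to ferromagnetic Ising models, although they have a similar cluster representation. Third, the exponent in $n\ge CL^8$ and the number of repetitions have not been optimized, and we make no claim about performance at moderate sample sizes.

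## 5. Proofs

We prove the two tools first, then the upper and lower bounds, and finally three auxiliary lemmas.

### 5.1. Proof of Theorem 3.5

By a linear change of variables, assume $\Sigma=I$. Let $U'$ be an independent copy of $U$ and put $\lambda=\|U^{\mathsf T}U'\|$. For every fixed $U$, the matrix $U^{\mathsf T}\mathbf X$ is standard Gaussian. The variance in question is therefore the expectation of
$$c(U,U')=\operatorname{Cov}\big(F(U^{\mathsf T}\mathbf X),F(U'^{\mathsf T}\mathbf X)\mid U,U'\big).$$

Let $W_k$ be the squared $L^2$ norm of the degree $k$ Hermite component of $F$. It is invariant under rotations of the argument, and $W_1=0$ because $F$ is even. Rotate the two arguments by the singular vectors of $U^{\mathsf T}U'$. Their coordinates then form independent pairs with correlations in $[0,\lambda]$. The Hermite expansion and the Cauchy–Schwarz inequality give
$$c(U,U')\le\sum_{k\ge2}\lambda^kW_k.$$

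Gaussian hypercontractivity (Nelson, 1973) states that $\sum_k s^kW_k\le\|F\|_{L^{1+s}}^2$ for $0\le s\le1$. Since $0\le F\le1$, on the event $\lambda\le1/\ell$ we get
$$
c(U,U')\le(\ell\lambda)^2\sum_k\ell^{-k}W_k\le(\ell\lambda)^2\,\theta^{2-2/(\ell+1)}\le e^2(\ell\lambda)^2(\theta+e^{-\ell})^2 .
$$
On the complementary event, use $c(U,U')\le1$.

For unit vectors $u,u'\in\mathbb R^N$, the variable $(Uu)^{\mathsf T}U'u'$ is distributed as one coordinate of a uniform point on the unit sphere of $\mathbb R^m$. It exceeds $t$ with probability at most $e^{-mt^2/2}$. Two $1/4$-nets, each of size at most $9^N$, then give
$$\mathbb P(\lambda>t)\le81^Ne^{-mt^2/8}.$$
Hence $\mathbb E\lambda^2\le CN/m$. By the assumption on $m$,
$$\mathbb P(\lambda>1/\ell)\le e^{-2\ell}e^{-m/(16\ell^2)}\le16\ell^2e^{-2\ell}/m .$$
Adding the contributions of the two events proves the theorem. ∎

### 5.2. Proof of Theorem 3.6

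*Step 1: bounds under $\Gamma$.* We first show that $g_t\ge0$. At a vertex $a$, choose $u\in\{\Gamma\mathbf e_i,\,t\tilde h\}$ with $f_t(a)=u(a)$. Since $f_t\le u$ and $\Omega_0$ has nonpositive off-diagonal entries, $g_t(a)\ge(\Omega_0u)(a)\ge0$.

Put $Q(s,t)=g_s^{\mathsf T}\Gamma g_t=f_s^{\mathsf T}g_t\ge0$. Using $\Omega_0\tilde h=\nu$ and $\nu^{\mathsf T}\Gamma\mathbf e_i=\tilde h_i$, we have
$$
Q(s,t)\le s\,\tilde h^{\mathsf T}g_t=s\,\nu^{\mathsf T}f_t\le s\min(\tilde h_i,\ t\,\nu^{\mathsf T}\tilde h),
\qquad
Q(t,t)\le(\Gamma\mathbf e_i)^{\mathsf T}g_t=f_t(i)\le\Gamma_{ii}. \tag{5.1}
$$
The Cauchy–Schwarz inequality gives $\tilde h_i^2\le\Gamma_{ii}\,\nu^{\mathsf T}\tilde h$, so $K\ge1$. Splitting the integral at $\tilde h_i/\nu^{\mathsf T}\tilde h$ and at $\Gamma_{ii}/\tilde h_i$ yields
$$
\operatorname{tr}(A\Gamma)=\frac1{2\tilde h_i}\int_0^\infty Q(t,t)\frac{dt}{t^2}\le K. \tag{5.2}
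$$

The matrix $\Gamma^{1/2}A\Gamma^{1/2}$ has the same norm as the Gram operator on $L^2(dt/t)$ with kernel $Q(s,t)/(2\tilde h_i\sqrt{st})$. By (5.1) and symmetry, this kernel is at most $\frac12e^{-|\log(s/t)|/2}$. Schur's test gives $\|\Gamma^{1/2}A\Gamma^{1/2}\|\le2$.

By (2.2), $\sum_ev_ev_e^{\mathsf T}\preceq\Omega_0$. Therefore
$$0\le\beta_e\le2v_e^{\mathsf T}\Gamma v_e\le2,\qquad \sum_e\beta_e\le\operatorname{tr}(A\Gamma)\le K.$$

*Step 2: analytic interpolation.* For complex $\zeta$ with $|\zeta|\le1/(10\gamma)$, put
$$M(\zeta)=M_\nu(\tilde we^{\zeta y},\tilde he^{\zeta z}),\qquad H(\zeta)=\operatorname{diag}(\tilde he^{\zeta z}),\qquad \Lambda(\zeta)=H(\zeta)M(\zeta)H(\zeta).$$
By (2.2), $\Lambda(0)$ is a sum of positive semidefinite rank-one matrices. To obtain $\Lambda(\zeta)$, each summand is multiplied by a complex number within $e^{0.3}-1<1/2$ of one. Hence
$$\|\Lambda(0)^{-1/2}\Lambda(\zeta)\Lambda(0)^{-1/2}-I\|\le1/2 .$$
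The matrix $\Lambda(0)^{-1}$ is entrywise nonnegative. So for $g\ge0$, the vector $u=H(\zeta)g$ satisfies $u^*\Lambda(0)^{-1}u\le e^{0.2}g^{\mathsf T}\Gamma g$.

Since $M(\zeta)^{-1}=H(\zeta)\Lambda(\zeta)^{-1}H(\zeta)$, the function $\psi_{st}(\zeta)=g_s^{\mathsf T}M(\zeta)^{-1}g_t$ is analytic on the disc and bounded there by $3\sqrt{Q(s,s)Q(t,t)}$. The radius is at least two, so Cauchy's estimates give
$$
|\psi_{st}(1)-\psi_{st}(0)|\le C\gamma\sqrt{Q(s,s)Q(t,t)},\qquad
|\psi_{tt}(1)-\psi_{tt}(0)-\psi_{tt}'(0)|\le C\gamma^2Q(t,t). \tag{5.3}
$$
By the first inequality and (5.2), replacing $\Gamma$ by $\Sigma$ changes the trace and the norm of the Gram operator by at most $C\gamma K$. This completes the proof of (3.4).

*Step 3: the derivative.* Varying $w$ at fixed $h$ contributes $\sum_ey_ev_ev_e^{\mathsf T}$ to $M'(0)$, by (2.2). Varying $h$ at fixed $w$ changes only the diagonal. Thus, for some vector $\delta$,
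$$M'(0)=\sum_ey_ev_ev_e^{\mathsf T}+\operatorname{diag}(\delta).$$
Differentiate the relation $M(\zeta)(\tilde he^{\zeta z})=\nu$ and use $v_e^{\mathsf T}\tilde h=0$. This gives $\tilde h_iz_i=-\sum_a\Gamma_{ia}\delta_a\tilde h_a$.

Now $\psi_{tt}'(0)=-f_t^{\mathsf T}M'(0)f_t$, and direct integration gives $\int_0^\infty f_t(a)^2t^{-2}\,dt=2\Gamma_{ia}\tilde h_a$. Hence
$$
\frac1{2\tilde h_i}\int_0^\infty\psi_{tt}'(0)\frac{dt}{t^2}=z_i-\sum_e\beta_ey_e .
$$
The same integral of $\psi_{tt}(1)-\psi_{tt}(0)$ equals $\operatorname{tr}(A(\Sigma-\Gamma))$. The second inequality in (5.3), together with (5.2), proves (3.3). ∎

### 5.3. Proof of Theorem 3.1

Constants may now depend on $\kappa$ and $r$. Call an event *likely* if it fails with probability at most $(np)^{-r-3}$. We intersect $O(p^2)$ likely events, so the total failure probability is at most $(np)^{-r}$. The following lemmas hold under the assumptions of the theorem and are proved in Section 5.7.

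**Lemma 1.** *We have $d\le\kappa^{-2}$, and it is likely that the selected graph is $G$.*

**Lemma 2.** *It is likely that $\max_e|\log(\hat w_e/w_e)|\le C\sqrt{L/n}$, and likewise for $\tilde w$. For fixed $\beta_e\in[0,2]$ with $\sum_e\beta_e\le K$, where $1\le K=O(L)$, it is likely that $|\sum_e\beta_e\log(\hat w_e/w_e)|\le C\sqrt{KL/n}$.*

**Lemma 3.** *Construct the blocks from independent $N(0,\Sigma)$ rows. The probability that $i$ and $j$ share a block differs from $\theta_{ij}=(2/\pi)\arcsin\rho_{ij}$ by at most $p^2(1+\kappa^2)^{-(N-d)/2}$.*

Condition on the first subsample. The class $\mathcal A_\kappa$ and the bound (3.1) are invariant under rescaling the coordinates, so we work in the standardized ones. By Lemmas 1 and 2 and chi-square concentration, we may assume that the graph is correct and that all $\tilde w_e/w_e$ and all $\sigma_{ii}$ equal $1+O(\sqrt{L/n})$.

*The pilot.* Let $F$ be the conditional probability, given an $N_*\times p$ data matrix, that $i$ and $j$ share a block. It is an even function with values in $[0,1]$. Since $N\ge n^{1/8}$ exceeds a large multiple of $L$, Lemma 3 shows that the mean of $F$ is within $\tau/n$ of $\theta_{ij}$.

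Apply Theorem 3.5 with $m'$ rows, $N_*$ columns of $U$, and $\ell=\log(1/\tau)=(r+2)L$. Its hypothesis holds because $n\ge CL^8$. The finite number of repetitions adds at most $\tau^2/n$ to the variance. So the fraction recorded in one group has variance at most
$$
C\,\frac{L^2n^{1/8}}{n/L}\,(\theta_{ij}+\tau)^2\le Cn^{-1/2}(\theta_{ij}+\tau)^2 .
$$
By Chebyshev's inequality, the fraction lies within $Cn^{-1/4}(\theta_{ij}+\tau)$ of $\theta_{ij}$ with probability at least $3/4$. By Hoeffding's inequality, the median does so except with probability $e^{-J/8}\le(np)^{-r-3}$. Since $0\le\theta_{ij}\le\rho_{ij}$, we obtain
$$
|\tilde\sigma_{ij}-\sigma_{ij}|\le Cn^{-1/4}(\sigma_{ij}+\tau)\qquad\text{for all } i,j. \tag{5.4}
$$

*The correction.* Condition also on the pilot, and assume (5.4). Fix $i,j$ and put $\nu=\mathbf e_j+\tau\mathbf 1$ and $h=\Sigma\nu$. We have $\mathbf 1^{\mathsf T}\nu\le2$ and $h_a\ge\tau/2$ for every $a$. Thus (5.4) gives $|\tilde h_a-h_a|\le Cn^{-1/4}h_a$, and Theorem 3.6 applies with $\gamma=Cn^{-1/4}$.

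By (2.3), $\Gamma_{ii}\le C$. Also $\nu^{\mathsf T}\tilde h\le4$ and $\tilde h_i\ge c(\rho_{ij}+\tau)$. Therefore $K\le CK_{ij}\le CL$ and $\gamma K\le C$. From (2.5) and (3.3),
$$
\log\frac{\hat\sigma_{ij}}{h_i}=\operatorname{tr}\big(A(\bar\Sigma-\Sigma)\big)+\sum_e\beta_e\log\frac{\hat w_e}{w_e}+O\Big(\frac K{\sqrt n}\Big). \tag{5.5}
$$

We use Lemma 1 of Laurent and Massart (2000). For $a_l\ge0$ and independent standard normal $\xi_l$, it states that
$$
\mathbb P\Big(\Big|\sum_la_l(\xi_l^2-1)\Big|>2|a|_2\sqrt u+2|a|_\infty u\Big)\le2e^{-u}. \tag{5.6}
$$
By (3.4), the eigenvalues of $\Sigma^{1/2}A\Sigma^{1/2}$ lie in $[0,C]$ and their squares sum to at most $CK$. So it is likely that the first term of (5.5) is $O(\sqrt{KL/n})$. Lemma 2 bounds the second term by the same quantity. So is the third term bounded, since $K\le CL$.

Finally, $0\le h_i-\sigma_{ij}\le2p\tau$. This proves (3.1), and symmetrization preserves the bound.

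For (3.2), return to the original coordinates. By (3.1), the absolute values of the entries of $\hat\Sigma-\Sigma$ are dominated by the entries of
$$C(L/\sqrt n)\,\Sigma+(np)^{-r}\big(\max_i\sigma_{ii}\big)\mathbf 1\mathbf 1^{\mathsf T}.$$
Operator norms are monotone under such domination, and the second matrix has norm at most $\|\Sigma\|_q/n$. ∎

### 5.4. Proof of Theorem 3.2

In standardized coordinates, (3.1) shows that each entry of $\hat\Sigma\mathbf 1$ is within a factor $1+O(L/\sqrt n)$ of the corresponding entry of $\Sigma\mathbf 1$. Lemma 2 gives the same for $\hat w$ and $w$. Now (2.3) with $\nu=\mathbf 1$ gives the asserted matrix inequality, which is unaffected by undoing the scaling.

The spectral norm bounds follow from this inequality, its inverse and $\|D-I\|=O(\varepsilon)$. Ordered eigenvalues and conditional variances are monotone in the covariance matrix for the order $\preceq$, by their variational characterizations. Conjugation by $D$ changes each of them by a factor of at most $e^{2\varepsilon}$. ∎

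### 5.5. Proof of Theorem 3.3

We use Fano's inequality in the following form (Tsybakov, 2009). If $B\ge16$ distributions have pairwise Kullback–Leibler divergences at most $\frac14\log B$, then every test errs with probability at least $1/2$ under one of them.

Consider Gaussian Markov models on a forest, with unit variances and edge correlations $\rho_e$. Correlations multiply along paths, and
$$w_e=\frac{\rho_e}{1-\rho_e^2},\qquad \omega_{aa}=1+\sum_{e\ni a}\frac{\rho_e^2}{1-\rho_e^2}.$$
If all degrees are at most three and all $\rho_e\in[3/4,4/5]$, the partial correlations on edges are at least $(12/7)/(19/3)>1/4$. By the chain rule, the divergence between two such models on the same forest is at most $C\sum_e(\rho_e-\rho_e')^2$ per observation. Neither statement is affected by rescaling the coordinates.

Take $B=\lfloor\sqrt p\rfloor$ disjoint copies of a tree that has at most $\sqrt p$ vertices and contains a marked path of $k$ edges. Leave the remaining vertices isolated. Under hypothesis $l$, all edge correlations equal $3/4$, except on the marked path of copy $l$, where they equal $\frac34e^\eta$ with
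$$\eta=c_1\sqrt{\frac{\log p}{nk}}.$$
For small $c_1$, we have $k\eta\le c_1$, the models belong to $\mathcal A_{1/4}$, and Fano's inequality applies.

(a) Let the tree be the path itself. The covariance between its endpoints is larger in copy $l$ than in the other copies by the factor $e^{k\eta}$. An estimator with relative error below $k\eta/5$ at all these pairs would identify $l$. Since $k\eta=c_1\sqrt{k\log p/n}$, the claim follows.

(b) Take $k=\lfloor\frac14\log_2p\rfloor$. Let the marked path join a vertex $o$ to the root of a complete binary tree of depth $k$. Give $o$ the standard deviation $s=(9/8)^k$, give the $2^k$ leaves standard deviation one, and give all other coordinates standard deviation $1/p$.

The covariances between $o$ and the leaves sum to $s2^k(3/4)^{2k}=s^2$ in an unperturbed copy, and to $s^2e^{k\eta}$ in the perturbed copy. The covariances between one leaf and all leaves sum to at most $\sum_{u=0}^k(9/8)^u\le9s$. Hence $\|\Sigma\|_1\le Cs^2$ under every hypothesis, while distinct hypotheses are at distance at least $s^2k\eta$ in this norm. Since $k\eta\asymp\log p/\sqrt n$, the claim follows.

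(c) Apply Fano's inequality to the diagonal matrices $I+c_1\sqrt{\log p/n}\,\mathbf e_l\mathbf e_l^{\mathsf T}$, $1\le l\le p$. This family was used by Cai, Zhang and Zhou (2010). ∎

### 5.6. Proof of Theorem 3.4

Let $k=\lfloor(p-1)/2\rfloor$, which is large because $1\le n\le cp$. Let $V_0\sim N(0,k)$ and the standard normal variables $\xi_i,\xi_i'$ be independent. For $1\le i\le k$, $s\in\{0,1\}$ and $\theta_i\in\{1/k,2/k\}$, put
$$V_i=V_{i-1}+\xi_i,\qquad Y_i=s\xi_i+\theta_iV_{i-1}+\xi_i' .$$
The observation is $(V/k,Y)$, with one further independent standard normal coordinate if $p$ is even. The precision matrix of $(V,Y)$ has the quadratic form
$$
V_0^2/k+\sum_i(V_i-V_{i-1})^2+\sum_i\{Y_i-sV_i+(s-\theta_i)V_{i-1}\}^2 .
$$
For $s=0$ the model is in class (a). For $s=1$, the diagonal entries are one at the $Y_i$ and at most four at the $V_i$. The off-diagonal entries are $-1$ at $(Y_i,V_i)$, $1-\theta_i$ at $(Y_i,V_{i-1})$ and $-(2-\theta_i)$ at $(V_i,V_{i-1})$. So the model is in class (b).

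For $i<j$,
$$\operatorname{Cov}(Y_i,Y_j)=\theta_i\theta_j(k+i-1)+s\theta_j=O(1/k).$$
The covariances of $V/k$ are also $O(1/k)$, so $\|\Sigma\|\le C$. Two choices $\theta,\theta'$ have divergence $\frac12\sum_i(\theta_i-\theta_i')^2\,\mathbb EV_{i-1}^2\le1$ per observation.

Fix $\theta_j=1/k$ for $j>k/2$. By the Varshamov–Gilbert bound, there are at least $e^{c'k}$ choices of the other $\theta_i$ that differ pairwise in at least $c'k$ places. For two such choices, the blocks $(\operatorname{Cov}(Y_i,Y_j))_{i\le k/2<j}$ differ by a rank-one matrix of norm at least $|\theta-\theta'|_2\sqrt{k/2}\ge\sqrt{c'/2}$. Fano's inequality completes the proof. ∎

### 5.7. Proofs of the lemmas

**Proof of Lemma 1.** Rescale $\Omega$ to the form $I-W$, where $W$ is entrywise nonnegative with zero diagonal. Positive definiteness and the Perron–Frobenius theorem give $\|W\|<1$. Each row of $W$ thus has Euclidean norm below one, so $d\kappa^2\le1$.

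Let $P=\{a,b\}$ be an edge, let $S$ be disjoint from $P$, and let $O$ be the set of remaining vertices. Given $X_S$, the precision matrix of $X_P$ is $\Omega_{PP}-\Omega_{PO}\Omega_{OO}^{-1}\Omega_{OP}$. The subtracted matrix is entrywise nonnegative, so the partial correlation of $a$ and $b$ given $X_S$ is at least $\kappa$. If $\{a,b\}$ is not an edge, their partial correlation given the neighbors of $a$ is zero.

A sample partial correlation given $X_S$ is distributed as an ordinary sample correlation based on $m-|S|$ centered observations. By a union bound, it is likely that all those with $|S|\le d$ are within $C\sqrt{L/m}$ of their population values. On this event $G\subseteq G_k$ for all $k\le d$, and $G_d=G$. The search therefore stops at $k=d$ and returns $G$. ∎

The other two lemmas use a common observation. Fix one color and condition on all columns that are not heads of edges of that color. These heads are distinct and nonadjacent, so their columns are conditionally independent. For each edge of the color, $Z$ is fixed and, on a $k$-dimensional subspace,
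$$
Y\sim N\Big(\frac{w_e}{\omega_{aa}}Z,\ \frac1{\omega_{aa}}I_k\Big). \tag{5.7}
$$
Put $s_e=w_e^2|Z|^2/\omega_{aa}$. Unconditionally, $|Z|^2$ is a $\chi_k^2$ variable times a conditional variance of $X_b$, and this variance is at least $1/\omega_{bb}$. Hence
$$
s_e\ge\kappa^2\chi_k^2 . \tag{5.8}
$$

**Proof of Lemma 2.** By (5.7),
$$\frac{\hat w_e}{w_e}=\Big(1+\frac{\xi_e}{\sqrt{s_e}}\Big)\frac{k-1}{\chi_e},$$
where $\xi_e\sim N(0,1)$ and $\chi_e\sim\chi^2_{k-1}$. Within one color, all these variables are conditionally independent. By (5.6) and (5.8), it is likely that for all edges $s_e\ge cn$, $|\xi_e|\le C\sqrt L$ and $|\chi_e/(k-1)-1|\le C\sqrt{L/n}$. On this event,
$$
\log\frac{\hat w_e}{w_e}=\frac{\xi_e}{\sqrt{s_e}}-\Big(\frac{\chi_e}{k-1}-1\Big)+O(L/n),
$$
which proves the first claim.

For the second, multiply by $\beta_e$ and sum over one color, noting that $\sum_e\beta_e^2\le2K$. The conditional Gaussian tail bound and (5.6) bound the two leading sums by $C\sqrt{KL/n}$. The remainders sum to $O(KL/n)$, which is no larger. Adding over the at most $d(d+1)$ colors completes the proof. ∎

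**Proof of Lemma 3.** First suppose that each edge is deleted with probability exactly $\exp\{-2w_e(x_ax_b)_+\}$. We recall the derivation of Lupu's formula for this case. The density of $x$ contains a factor $e^{w_ex_ax_b}$ for each edge. In the joint law of $x$ and the retained edges, this factor becomes
$$e^{-w_e|x_ax_b|}\ \text{ for a deleted edge},\qquad 2\sinh(w_e|x_ax_b|)\,\mathbb I(x_ax_b>0)\ \text{ for a retained edge}.$$
So, given the absolute values of $x$ and the retained edges, the blocks carry independent uniform signs. The probability that $i$ and $j$ share a block is therefore
$$\mathbb E\operatorname{sgn}(x_i)\operatorname{sgn}(x_j)=\frac2\pi\arcsin\rho_{ij}.$$

It remains to compare the actual construction with this ideal one. By (5.7), given $Z$ and $|Y|$, the statistic $T$ has density proportional to $e^{w_eu}(R-u^2)_+^{(k-3)/2}$. The substitution $u\mapsto u+t$ gives
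$$\mathbb E\phi_e(t)=e^{-w_et}\,\mathbb P(T\ge t),$$
where expectations are conditional as in (5.7). Since $w_eT\sim N(s_e,s_e)$,
$$
0\le e^{-w_et}-\mathbb E\phi_e(t)=e^{-w_et}\,\mathbb P(T<t)\le\mathbb Ee^{-w_eT}=e^{-s_e/2}\qquad\text{for all }t\ge0 .
$$

Condition on $x$ and, within the rows of each color, on the columns that are not heads for that color. The deletions are then independent, and each has probability within $e^{-s_e/2}$ of its ideal value. By (5.8), the total variation distance between the two random partitions is at most
$$\sum_e\mathbb Ee^{-s_e/2}\le p^2(1+\kappa^2)^{-(N-d)/2}.\qquad∎$$
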